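\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{{\Large\bf Limit theorems for quantum walks along a boundary of the square lattice: an approach based on a telescoping sum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
We give a short proof of the limit theorem of Endo, Konno, Obuse and Segawa for the Asb\'oth--Edge quantum walk on a half plane. Their proof rests on the spectral measure of a CMV matrix; the present one uses no spectral measure. Firstly, we observe that the difference of the amplitudes on two opposite arcs solves a discrete wave equation with the Dirichlet condition, and a telescoping sum shows that it tends to zero. Secondly, we show that only the edge state can survive when this difference vanishes. Finally, Parseval's identity yields the three behaviors along the boundary, namely continuous linear spreading, ballistic spreading and localization. It also yields the limit distributions toward the bulk.
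\end{small}

\section{Introduction}
Quantum walks provide simple models of topological phases of matter~\cite{KRBD}. Asb\'oth and Edge~\cite{AE} cut a two-dimensional walk along a line and found edge states that travel along the cut. We call their walk, which depends on two angles $\alpha$ and $\beta$, the AE model. Endo, Konno, Obuse and Segawa~\cite{EKOS} determined how a walker started on the boundary is distributed along it after a long time. Their main theorem \cite[Theorem~3]{EKOS} assumes $\sin(\alpha+\beta)\ne0$ and distinguishes three behaviors:
\begin{enumerate}
\item continuous linear spreading, described by the Konno density~\cite{Konno}, if $0<|\sin(\alpha-\beta)|<1$;
\item ballistic spreading, if $|\sin(\alpha-\beta)|=1$;
\item localization, if $\sin(\alpha-\beta)=0$.
\end{enumerate}

A Fourier transform along the boundary turns the model into a family of walks on the half line. The difficulty is to show that everything except the edge state leaves the boundary. In \cite{EKOS}, each of these walks is identified with a CMV matrix, whose spectral measure is quoted from \cite{CGMV,KS}. To find that measure, \cite{KS} solves the recurrence for the orthogonal Laurent polynomials, obtains the Carath\'eodory function as a limit of their ratios, and computes its radial limits. Walks on the half line have also been treated by generating functions~\cite{LP} and by Schur functions~\cite{GVWW}. The closest work to ours is that of Ide, Konno and Segawa~\cite{IKS}, who computed the edge state from a birth and death process, without CMV theory. They treat the point spectrum, but not the decay of the rest of the state, which the limit theorem requires.

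In this paper we prove that decay directly, in two steps. Firstly, the left-moving and the right-moving amplitudes satisfy the same wave equation, and they coincide on the self-loop. Their difference therefore satisfies the Dirichlet condition, and one telescoping sum forces it to zero (Lemma~\ref{lem:decay}). Secondly, if this difference vanishes at two consecutive times, the state is a multiple of the edge state (Lemma~\ref{lem:edge}). The whole of \cite[Theorem~3]{EKOS} follows (Theorem~\ref{thm:main}). We need no orthogonal polynomials, generating functions, complex analysis or spectral theorem. The tools are weak compactness in $\ell^2$, Parseval's identity, dominated convergence and L\'evy's continuity theorem.

Several ingredients have earlier sources. Second-order equations of this kind appear in \cite{KRS} for the walk on the line and in \cite{SS} for abstract Szegedy walks. The telescoping sum is a discrete-time form of the positive commutator argument of Putnam and Kato~\cite{Putnam,Kato}; see \cite{RST} for commutator methods in quantum walks. The edge state is that of \cite{AE,EKOS}, and its symmetry under reversal of arcs is displayed in \cite{IKS}. The last step, from the edge state to the limit laws, is the Fourier method of \cite{GJS} as used in \cite{EKOS}. What we add is the Dirichlet problem for the difference, and its use in place of the spectral measure.

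Section~2 sets up the model. Sections~3 and~4 contain the two steps above, and Section~5 states and proves the main theorem. Section~6 extends it toward the bulk. The appendix, which these proofs do not use, recovers the spectrum and the CMV form.

\section{Model}
\subsection{Graph}
The vertex set is $V=\mathbb Z_+\times\mathbb Z$, where $\mathbb Z_+=\{0,1,2,\dots\}$. Four arcs $(x,y;d)$, $d=0,1,2,3$, end at each vertex $(x,y)$. They come from $(x+1,y)$, $(x-1,y)$, $(x,y+1)$ and $(x,y-1)$, respectively, except that $(0,y;1)$ is a self-loop. We give this self-loop a second name,
\begin{equation}\label{loop}
(-1,y;0):=(0,y;1).
\end{equation}
The set of all arcs is denoted by $A$.

\subsection{Time evolution}
Fix $\alpha,\beta\in[0,2\pi)$ and put
\[
s=\sin(\alpha+\beta),\qquad r=\sin(\alpha-\beta),\qquad
H_\gamma=\begin{bmatrix}\cos\gamma&-\sin\gamma\\ \sin\gamma&\cos\gamma\end{bmatrix}.
\]
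The AE model \cite[Section~2.2]{EKOS} is the unitary operator $U$ on $\ell^2(A)$ given, for $(x,y)\in V$, by
\begin{equation}\label{U}
\begin{aligned}
\begin{bmatrix}(U\psi)(x,y-1;2)\\(U\psi)(x,y+1;3)\end{bmatrix}
&=H_\beta\begin{bmatrix}\psi(x,y;0)\\ \psi(x,y;1)\end{bmatrix},\\
\begin{bmatrix}(U\psi)(x-1,y;0)\\(U\psi)(x+1,y;1)\end{bmatrix}
&=H_\alpha\begin{bmatrix}\psi(x,y;2)\\ \psi(x,y;3)\end{bmatrix}.
\end{aligned}
\end{equation}
Let $\psi_0$ be the delta function of the self-loop $(0,0;1)$, and let $\psi_n=U^{2n}\psi_0$. We study the finding probability on the boundary,
\[
\nu_n(j)=|\psi_n(0,j;1)|^2\qquad(j\in\mathbb Z).
\]

\subsection{Reduction to the half line}
For $x\ge0$ and real $k$, consider the finite sums
\[
L_n(x)=\sum_y\psi_n(x-1,y;0)e^{iky},\qquad R_n(x)=\sum_y\psi_n(x,y;1)e^{iky}.
\]
These are the left-moving and right-moving amplitudes between columns $x-1$ and $x$. By (\ref{loop}), $L_n(0)=R_n(0)$. The two rules in (\ref{U}) give
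\begin{equation}\label{walk}
\begin{bmatrix}L_{n+1}(x)\\R_{n+1}(x+1)\end{bmatrix}
=\begin{bmatrix}a&b\\-\bar b&\bar a\end{bmatrix}
\begin{bmatrix}L_n(x+1)\\R_n(x)\end{bmatrix}\qquad(x\ge0),
\end{equation}
where the matrix is $H_\alpha\,\mathrm{diag}(e^{-ik},e^{ik})\,H_\beta\in\mathrm{SU}(2)$. Multiplying out, we find
\begin{equation}\label{b}
b=-s\cos k-ir\sin k,\qquad |a|^2=1-|b|^2 .
\end{equation}

Let $\mathcal H$ be the Hilbert space of pairs $f=(L,R)$ of square summable sequences on $\mathbb Z_+$ with $L(0)=R(0)$, with the norm
\[
\|f\|^2=|R(0)|^2+\sum_{x\ge1}\bigl(|L(x)|^2+|R(x)|^2\bigr).
\]
For fixed $k$, (\ref{walk}) defines a unitary operator $\Gamma$ on $\mathcal H$, and the initial state is $f_0=(\delta_0,\delta_0)$.

\section{Connecting with a wave equation}
The first step concerns the difference of the two amplitudes.

\begin{lemma}\label{lem:decay}
Assume $a\neq0$. Let $f\in\mathcal H$ be arbitrary and write $\Gamma^nf=(L_n,R_n)$. Then $w_n(x):=L_n(x)-R_n(x)$ tends to $0$ as $n\to\infty$, for every $x$.
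\end{lemma}

\begin{proof}
For $x\ge1$, (\ref{walk}) and its inverse read
\begin{align*}
L_{n+1}(x)&=aL_n(x+1)+bR_n(x), & L_{n-1}(x)&=\bar aL_n(x-1)-bR_n(x),\\
R_{n+1}(x)&=\bar aR_n(x-1)-\bar bL_n(x), & R_{n-1}(x)&=aR_n(x+1)+\bar bL_n(x).
\end{align*}
When we add the two equations in either row, the terms with $b$ or $\bar b$ cancel. Subtracting the two sums, we get
\begin{equation}\label{wave}
w_{n+1}(x)+w_{n-1}(x)=a\,w_n(x+1)+\bar a\,w_n(x-1)\quad(x\ge1),\qquad w_n(0)=0 .
\end{equation}
Thus $w_{n+1}+w_{n-1}=(T^*+T)w_n$ in $\ell^2(\{1,2,\dots\})$, where $(Tu)(x)=a\,u(x+1)$. Put $E_n=\re\langle w_{n+1},(T^*-T)w_n\rangle$. Since $T^*-T$ is skew-adjoint,
\begin{align*}
E_n-E_{n-1}&=\re\langle w_{n+1}+w_{n-1},(T^*-T)w_n\rangle\\
&=\|T^*w_n\|^2-\|Tw_n\|^2=|a|^2|w_n(1)|^2 .
\end{align*}
The sequence $E_n$ is bounded, because $\|w_n\|\le\sqrt2\,\|f\|$. Hence $\sum_n|w_n(1)|^2<\infty$, and so $w_n(1)\to0$. Solving (\ref{wave}) for $w_n(x+1)$, we obtain the claim by induction on $x$.
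\end{proof}

\section{Edge state}
We call $f=(L,R)$ \emph{symmetric} if $L=R$. Put $c=\re b$. Assuming $c\ne0$, define
\[
D=\sqrt{c^2+|a|^2},\qquad m=\frac{|c|}{D},\qquad
q=\frac{\bar a}{c+\sgn(c)D},\qquad \lambda=\sgn(c)D+i\im b .
\]
Then $|\lambda|=1$ and $0<m\le1$, and $|a|^2=(D-|c|)(D+|c|)$ gives
\begin{equation}\label{q}
aq+c=\sgn(c)D,\qquad |q|^2=\frac{1-m}{1+m}<1 .
\end{equation}
The \emph{edge state} is the symmetric state $\phi$ with $L(x)=R(x)=q^x$. It satisfies
\[
\|\phi\|^2=\frac{1+|q|^2}{1-|q|^2}=\frac1m .
\]

\begin{lemma}\label{lem:edge}
Assume $ac\ne0$ and let $f\in\mathcal H$. Then $f$ and $\Gamma f$ are both symmetric if and only if $f\in\mathbb C\phi$. Moreover, $\Gamma\phi=\lambda\phi$.
\end{lemma}

\begin{proof}
Let $f=(F,F)$. By (\ref{walk}), $\Gamma f$ is symmetric if and only if
\begin{equation}\label{rec}
aF(x+1)+2cF(x)-\bar aF(x-1)=0\qquad(x\ge1).
\end{equation}
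By (\ref{q}), one characteristic root of (\ref{rec}) is $q$. The product of the two roots is $-\bar a/a$, so the other has modulus $1/|q|>1$. Hence the square summable solutions are the multiples of $q^x$. Finally, the symmetric state $\Gamma\phi$ has first component $(aq+b)q^x=\lambda q^x$.
\end{proof}

The two lemmas together show that only the edge state remains near the boundary.

\begin{proposition}\label{prop:weak}
If $c\ne0$, then $h_n:=\Gamma^nf_0-m\lambda^n\phi$ tends to $0$ weakly.
\end{proposition}

\begin{proof}
If $a=0$, then $\phi=f_0$, $m=1$, $\lambda=b$ and $\Gamma f_0=bf_0$, so $h_n=0$. Let $a\ne0$. We have $h_n=\Gamma^nh_0$ and $\langle\phi,h_0\rangle=1-m\|\phi\|^2=0$. Since $\phi$ is an eigenvector of the unitary operator $\Gamma$, the sequence $h_n$ is bounded and orthogonal to $\phi$.

Let $h$ be the weak limit of a subsequence $h_{n_l}$. Then $\Gamma h$ is the weak limit of $h_{n_l+1}$. By Lemma~\ref{lem:decay}, both $h$ and $\Gamma h$ are symmetric, so $h\in\mathbb C\phi$ by Lemma~\ref{lem:edge}. As $h\perp\phi$, we get $h=0$. Weak compactness now gives the claim.
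\end{proof}

\section{Asymptotic behavior along the boundary}
For $0<p<1$, the Konno density is
\[
f_K(y;p)=\frac{\sqrt{1-p^2}}{\pi(1-y^2)\sqrt{p^2-y^2}}\,\mathbf 1_{(-p,p)}(y).
\]
We write $\mathsf H=\mathbf 1_{[0,\infty)}$ and $\varepsilon=\sgn(rs)$.

\begin{theorem}[{\cite[Theorem~3]{EKOS}}]\label{thm:main}
Assume $s\ne0$.
\begin{enumerate}
\item \emph{(Continuous linear spreading.)} If $0<|r|<1$, then for all $y_1<y_2$,
\begin{gather*}
\lim_{n\to\infty}\sum_{y_1\le j/n\le y_2}\nu_n(j)=\int_{y_1}^{y_2}g(y)\,dy,\\
\text{where}\quad g(y)=\frac{2s^2}{r^2}\,y^2f_K(y;|r|)\,\mathsf H(\varepsilon y).
\end{gather*}
\item \emph{(Ballistic spreading.)} If $|r|=1$, then for all $y\in\mathbb R$ and $j\in\mathbb Z$,
\[
\lim_{n\to\infty}\sum_{l/n\le y}\nu_n(l)=s^2\,\mathsf H(y-\varepsilon),\qquad
\lim_{n\to\infty}\nu_n\bigl(\varepsilon(n-j)\bigr)=s^2\delta_0(j).
\]
\item \emph{(Localization.)} If $r=0$, then for all $j\in\mathbb Z$,
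\begin{align*}
\lim_{n\to\infty}\nu_{2n}(j)&=\begin{cases}\dfrac{4s^2}{\pi^2(j^2-1)^2}&\text{if $j$ is even},\\[2mm] 0&\text{otherwise},\end{cases}\\
\lim_{n\to\infty}\nu_{2n+1}(j)&=\begin{cases}s^2/4&\text{if $j=\pm1$},\\ 0&\text{otherwise}.\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
We now let $k$ vary. Whenever $\cos k\ne0$, (\ref{b}) gives $c\ne0$ and
\begin{equation}\label{explicit}
D=\sqrt{1-r^2\sin^2k},\quad m=\frac{|s\cos k|}{D},\quad
\lambda=-\sgn(s\cos k)D-ir\sin k .
\end{equation}
For these $k$, Proposition~\ref{prop:weak} gives $R_n(0)-m\lambda^n\to0$. Both terms have modulus at most $1$, so the convergence also holds in $L^2(dk/2\pi)$. The Fourier coefficients of the two terms are $\psi_n(0,j;1)$ and
\[
\tau_n(j):=\int_0^{2\pi}m\lambda^ne^{-ijk}\frac{dk}{2\pi}.
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{l1}
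\sum_{j}\Bigl|\nu_n(j)-|\tau_n(j)|^2\Bigr|\le2\,\|R_n(0)-m\lambda^n\|_{L^2}\longrightarrow0 .
\end{equation}
We may therefore replace $\nu_n$ by $|\tau_n|^2$ in all three parts.

\medskip\noindent{\bf Proof of part (1).}
Near any $k$ with $\cos k\ne0$, write $\lambda=e^{i\theta_0(k)}$ with $\theta_0$ smooth. Differentiating $\sin\theta_0=-r\sin k$, we find the group velocity
\[
v:=\theta_0'=\frac rs\,m .
\]
For $\xi\in\mathbb R$, Parseval's identity and dominated convergence give
\begin{align}
\sum_j|\tau_n(j)|^2e^{i\xi j/n}
&=\int_0^{2\pi}m(k)\,m(k+\xi/n)\Bigl(\frac{\lambda(k+\xi/n)}{\lambda(k)}\Bigr)^{n}\frac{dk}{2\pi}\notag\\
&\longrightarrow\int_0^{2\pi}m^2e^{i\xi v}\frac{dk}{2\pi}
=\frac{s^2}{r^2}\int_0^{2\pi}v^2e^{i\xi v}\frac{dk}{2\pi}.\label{char}
\end{align}
On each of the four quarters of $[0,2\pi]$, the function $v=\varepsilon|r\cos k|/D$ runs monotonically between $0$ and $\varepsilon|r|$. Since $1-v^2=(1-r^2)/D^2$ and $r^2-v^2=r^2(1-r^2)\sin^2k/D^2$, we have
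\[
\Bigl|\frac{dv}{dk}\Bigr|=\frac{(1-r^2)|r\sin k|}{D^3}=\frac1{\pi f_K(v;|r|)} .
\]
Substituting $y=v(k)$ on each quarter turns the limit in (\ref{char}) into $\int e^{i\xi y}g(y)\,dy$. By L\'evy's continuity theorem, the finite measures $\sum_j|\tau_n(j)|^2\delta_{j/n}$ converge weakly to $g(y)\,dy$. This limit has no atoms, so the mass of every interval converges.

\medskip\noindent{\bf Proof of part (2).}
Here (\ref{explicit}) becomes $m=|s|$ and $\lambda=-\sgn(s)e^{i\varepsilon k}$. Hence $|\tau_n(j)|^2=s^2\delta_{\varepsilon n}(j)$, which gives both limits.

\medskip\noindent{\bf Proof of part (3).}
Here $m\lambda^n$ equals $|s\cos k|$ for even $n$ and $-s\cos k$ for odd $n$. The $j$-th Fourier coefficient of $|\cos k|$ is $2(-1)^{j/2}/(\pi(1-j^2))$ for even $j$, and $0$ for odd $j$. That of $\cos k$ is $1/2$ for $j=\pm1$, and $0$ otherwise. Multiplying by $s$ and squaring gives the stated values.
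\end{proof}

\begin{remark}
The same argument covers the null case $s=0$. For $\cos k\ne0$ we then have $c=0$ and $a\ne0$, so (\ref{rec}) gives $|F(x+1)|=|F(x-1)|$ and has no nonzero square summable solution. Every weak limit point of $\Gamma^nf_0$ is thus $0$, and $\sum_j\nu_n(j)=\|R_n(0)\|_{L^2}^2\to0$.
\end{remark}

\section{Limit distributions toward the bulk}
Proposition~\ref{prop:weak} controls every column, so it also gives \cite[Theorem~4]{EKOS}.

\begin{theorem}\label{thm:bulk}
Assume $s\ne0$ and $0<|r|<1$. For $x\ge0$ and $y_1<y_2$, the sums of $|\psi_n(x,j;1)|^2$ and of $|\psi_n(x-1,j;0)|^2$ over $y_1<j/n<y_2$ both converge to
\[
\int_{y_1}^{y_2}g(y)\,\zeta(y)^x\,dy,\qquad\text{where}\quad \zeta(y)=\frac{|r|-|sy|}{|r|+|sy|}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weak}, both $R_n(x)-mq^x\lambda^n$ and $L_n(x)-mq^x\lambda^n$ tend to $0$ when $\cos k\ne0$, and $q$ is continuous at such $k$. We repeat (\ref{l1}) and (\ref{char}) with $mq^x$ in place of $m$, conjugating the first factor in (\ref{char}). The limiting integrand gains the factor $|q|^{2x}$, which equals $\zeta(v)^x$ by (\ref{q}).
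\end{proof}

The density displayed in Section~6 of the arXiv version of \cite{EKOS} lacks the factor $2$ in $g$. This factor is needed for agreement with Theorem~\ref{thm:main} at $x=0$.

\begin{small}
\begin{thebibliography}{99}
\bibitem{AE} J.~K.~Asb\'oth and J.~M.~Edge, Edge-state-enhanced transport in a two-dimensional quantum walk, Phys.\ Rev.\ A {\bf 91} (2015) 022324.
\bibitem{CGMV} M.~J.~Cantero, F.~A.~Gr\"unbaum, L.~Moral and L.~Vel\'azquez, Matrix-valued Szeg\H{o} polynomials and quantum random walks, Comm.\ Pure Appl.\ Math.\ {\bf 63} (2010) 464--507.
\bibitem{EKOS} T.~Endo, N.~Konno, H.~Obuse and E.~Segawa, Sensitivity of quantum walks to a boundary of two-dimensional lattices: approaches based on the CGMV method and topological phases, arXiv:1611.05794.
\bibitem{GJS} G.~Grimmett, S.~Janson and P.~F.~Scudo, Weak limits for quantum random walks, Phys.\ Rev.\ E {\bf 69} (2004) 026119.
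\bibitem{GVWW} F.~A.~Gr\"unbaum, L.~Vel\'azquez, A.~H.~Werner and R.~F.~Werner, Recurrence for discrete time unitary evolutions, arXiv:1202.3903.
\bibitem{IKS} Y.~Ide, N.~Konno and E.~Segawa, Eigenvalues of quantum walk induced by recurrence properties of the underlying birth and death process: application to computation of an edge state, arXiv:1901.09119.
\bibitem{Kato} T.~Kato, Smooth operators and commutators, Studia Math.\ {\bf 31} (1968) 535--546.
\bibitem{KRBD} T.~Kitagawa, M.~S.~Rudner, E.~Berg and E.~Demler, Exploring topological phases with quantum walks, Phys.\ Rev.\ A {\bf 82} (2010) 033429.
\bibitem{KRS} P.~L.~Knight, E.~Rold\'an and J.~E.~Sipe, Propagating quantum walks: the origin of interference structures, arXiv:quant-ph/0312133.
\bibitem{Konno} N.~Konno, A new type of limit theorems for the one-dimensional quantum random walk, J.\ Math.\ Soc.\ Japan {\bf 57} (2005) 1179--1195.
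\bibitem{KS} N.~Konno and E.~Segawa, Localization of discrete-time quantum walks on a half line via the CGMV method, arXiv:1008.5109.
\bibitem{LP} C.~Liu and N.~Petulante, Weak limits for quantum walks on the half-line, arXiv:1212.1109.
\bibitem{Putnam} C.~R.~Putnam, On commutators and Jacobi matrices, Proc.\ Amer.\ Math.\ Soc.\ {\bf 7} (1956) 1026--1030.
\bibitem{RST} S.~Richard, A.~Suzuki and R.~Tiedra de Aldecoa, Quantum walks with an anisotropic coin I: spectral theory, arXiv:1703.03488.
\bibitem{SS} E.~Segawa and A.~Suzuki, Generator of an abstract quantum walk, arXiv:1508.07473.
\end{thebibliography}
\end{small}

\appendix
\section{The spectrum and the CMV form}
We recover here the content of Theorems~1 and~2 of \cite{EKOS}, beginning with the spectrum. This is the only place where the spectral theorem is used.

\begin{proposition}
Let $a\ne0$. The continuous spectrum of $\Gamma$ is $B=\{e^{i\theta}:|\cos\theta|\le|a|\}$. The point spectrum is $\{\lambda\}$ if $s\cos k\ne0$, and is empty otherwise.
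\end{proposition}

\begin{proof}
Let $\mathcal E$ be the space of states $f$ such that $f$ and $\Gamma f$ are symmetric. By (\ref{rec}), $\mathcal E=\mathbb C\phi$ if $c\ne0$, and $\mathcal E=\{0\}$ if $c=0$. Every eigenvector lies in $\mathcal E$ by Lemma~\ref{lem:decay}, which settles the point spectrum. Note that $\lambda\notin B$, since $D>|a|$.

Put $\partial(L,R)=L-R$. Equation (\ref{wave}) says that $\partial(\Gamma+\Gamma^{-1})=(T+T^*)\partial$, and $\|T+T^*\|\le2|a|$. Hence $\partial\chi(\Gamma+\Gamma^{-1})=\chi(T+T^*)\partial=0$ for every continuous $\chi$ that vanishes on $[-2|a|,2|a|]$. The range of $\chi(\Gamma+\Gamma^{-1})$ is $\Gamma$-invariant, so it lies in $\mathcal E$. Thus the spectrum outside $B$ is at most $\{\lambda\}$.

Conversely, let $e^{i\theta}\in B$ and choose a real $p$ with $\re(ae^{ip})=\cos\theta$. The matrix in (\ref{walk}), multiplied on the left by $\mathrm{diag}(e^{ip},e^{-ip})$, has determinant $1$ and trace $2\cos\theta$. It therefore has a unit eigenvector $u$ with eigenvalue $e^{i\theta}$. Define $f$ by $(L(x+1),R(x))=e^{ipx}u$ for $1\le x\le N$, and by zero elsewhere. Then $\|f\|^2=N$, while $\|(\Gamma-e^{i\theta})f\|$ stays bounded as $N\to\infty$. So $e^{i\theta}$ is in the spectrum.
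\end{proof}

If $a=0$, then (\ref{walk}) gives $\Gamma f_0=bf_0$ and $\Gamma^2=-1$ on $f_0^\perp$, so $B$ shrinks to the two eigenvalues $\pm i$. We note that the edge state requires $\sin(\alpha+\beta)\ne0$. This is the condition in the discussion after \cite[Theorem~2]{EKOS}, although $\sin(\alpha-\beta)\ne0$ is printed in that theorem.

Finally, write $a=|a|e^{i\omega}$ and use the coordinates $z_{2x}=e^{ix\omega}R(x)$ and $z_{2x+1}=e^{i(x+1)\omega}L(x+1)$. Then (\ref{walk}) becomes
\[
\Gamma=(1\oplus\sigma\oplus\sigma\oplus\cdots)(\Theta\oplus\Theta\oplus\cdots),\qquad
\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\Theta=\begin{bmatrix}b&|a|\\|a|&-\bar b\end{bmatrix}.
\]
This is the transpose of the CMV matrix with Verblunsky parameters $(\eta,0,\eta,0,\dots)$, where $\eta=\bar b=-s\cos k+ir\sin k$ is the value found in the proof of \cite[Theorem~1]{EKOS}.

\end{document}
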